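\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\sq}{\mathscr{S}}
\newcommand{\pc}{\mathscr{PC}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bk}{\mathbb{K}}
\newcommand{\PCT}{\mathrm{PCT}}

\begin{document}

\title[The basis of noncommutative Schur Q-functions]
{A short proof of the basis theorem for noncommutative Schur Q-functions}
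\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jing and Li lifted Schur's Q-functions to the peak algebra and showed that
the lifts indexed by peak compositions form a basis with a positive
right-Pieri rule. We give a short proof of their result. The basis property
is read off from the leading term of the creation operators, with no Pieri
rule, while the lifting property and the Pieri rule come from one identity
of generating series.
\end{abstract}

\maketitle

\section{Introduction}

The algebra NSym of noncommutative symmetric functions \cite{GKL} contains
the peak algebra $\mP$, whose generators $Q_n$ satisfy the Euler relations
of Bayer and Billera \cite{BB}. The graded dual of $\mP$ is Stembridge's
algebra $\mB$ of peak functions \cite{Ste,BMSW,Sch}, and the commutative
image of $\mP$ is the algebra spanned by Schur's Q-functions. Following the
construction of the immaculate basis of NSym by Berg et al.\ \cite{BBSSZ},
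Jing and Li \cite{JL} lifted the vertex operator of \cite{J} to $\mP$. They
used it to define the \textit{noncommutative Schur Q-functions} $\sq_\al$
(abbreviated as NSQF).

The main result of \cite{JL} has three parts. The NSQF lift Schur's
Q-functions (Theorem \ref{lift} below), those indexed by peak compositions
form a basis of $\mP$ (Theorem \ref{basis}), and this basis has an explicit
positive right-Pieri rule (Theorem \ref{peakpieri}). In the original proof
a noncommutative Cauchy kernel gives a raising operator formula, this gives
a recursion, and the recursion gives a linear relation among the NSQF. A
first Pieri rule is proved by two inductions and then rewritten by means of
that relation. The basis theorem comes last, from the rewritten rule and
the known dimension of the peak algebra.

The purpose of this paper is to prove all three parts more simply. Our main
observation is that the basis theorem needs none of the intermediate
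results above. The $m$th creation operator is left multiplication by $Q_m$,
up to terms beginning with a higher generator, and the Euler relations
remove $Q_1Q_k$ from the beginning of any monomial. These two facts give
spanning at once, and an elementary count gives independence. We do not
quote the dimension of the peak algebra. For the other two parts we use
that the annihilation half of the vertex operator is an algebra
homomorphism. This yields the identity (\ref{main}), from which the raising
operator formula, the first Pieri rule and the linear relation are each
obtained by comparing coefficients.

The ingredients have precedents. Removing parts equal to $1$ by the Euler
relations is the reduction to sparse flag numbers in \cite{BB}. The
freeness of the odd generators is known from Billera and Liu \cite{BL};
see also \cite{BMSW,Sch}. Triangularity is the usual way to show that
Schur-like functions form a basis, as in \cite{BBSSZ} and
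\cite[\S 3.1]{Tam}. Tamvakis \cite[\S 2.2]{Tam} begins his proof of the
commutative Pieri rule by inverting the last factors of a raising operator,
and our proof of Theorem \ref{pieri} is that step in noncommuting form. The
final passage to Theorem \ref{peakpieri} and its two corollaries follows
\cite{JL}, and is written out in full. No result of \cite{JL} is assumed.

The dual basis of $\mB$ has since been studied by Kantarc{\i} O\u{g}uz
\cite{KO}, who proved the positivity conjecture of \cite{JL}, by Searles
\cite{Se}, and by Searles and Slattery-Holmes \cite{SS}. These papers start
from tableau formulas, whose connection with the creation operators rests
on \cite{JL}. We know of no other proof of that connection.

The paper is arranged as follows. In \S 2 we fix notation. In \S 3 we
define the NSQF, prove the identity (\ref{main}) and draw its three
consequences. In \S 4 we prove the basis theorem, using nothing from \S 3
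except the definition. We then obtain the Pieri rule in this basis, the
tableau expansion and the formulas for the dual basis.

\section{Background}

\subsection{Notation and definitions}
Let $\bk$ be a field of characteristic $0$ and $\bN_0$ the set of
nonnegative integers. For $\ga\in\bN_0^r$ we write $|\ga|$ for the sum of
its entries and $\ell(\ga)$ for the number of nonzero entries. A
\textit{composition} $\al\vDash n$ is a sequence of positive integers with
sum $n$. The empty sequence is the only composition of $0$.

The algebra NSym is the free associative $\bk$-algebra on $H_1,H_2,\dots$,
with $\deg H_n=n$. Its coproduct is given by
$\Delta H(z)=H(z)\otimes H(z)$, where $H(z)=1+\sum_{n\geq1}H_nz^n$. Put
\[Q(z)=\sum_{n\geq0}Q_nz^n=H(-z)^{-1}H(z),\]
and $Q_n=0$ for $n<0$. We write $H_\al=H_{\al_1}\cdots H_{\al_r}$, and
likewise for other families. The definition shows that
$\Delta Q(z)=Q(z)\otimes Q(z)$ and $Q(-z)Q(z)=1$. The latter identity is
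the system of \textit{Euler relations}
\begin{equation}\label{euler}
\sum_{i=1}^n(-1)^{i-1}Q_iQ_{n-i}=Q_n,\qquad n\geq1.
\end{equation}
The definition also shows that
\begin{equation}\label{odd}
Q_n\in 2H_n+\operatorname{span}\{H_\be:\ell(\be)\geq2\}
\qquad\text{for odd }n.
\end{equation}

The \textit{forgetful map} $\pi$ is the algebra homomorphism sending $H_n$
to the complete symmetric function $h_n$. It sends $Q_n$ to $q_n$, where
\[\sum_{n\geq0}q_nz^n=\prod_{i\geq1}\frac{1+x_iz}{1-x_iz},
\qquad\text{so that}\qquad
q_n=\sum_{\al\vDash n}2^{\ell(\al)}M_\al.\]
Here $M_\al$ denotes the monomial quasisymmetric function. \textit{Schur's
Q-function} $\mS_\al$ is given by the classical formula
\cite[Ch.~III, \S 8]{Mac}
\begin{equation}\label{schur}
\mS_\al=[z_1^{\al_1}\cdots z_r^{\al_r}]\,
\prod_{i<j}\frac{1-z_j/z_i}{1+z_j/z_i}\,
\prod_{i=1}^r\Big(\sum_{n\geq0}q_nz_i^n\Big),
\end{equation}
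in which each fraction is expanded in powers of $z_j/z_i$.

\subsection{The peak algebra and its dual}
The \textit{peak algebra} $\mP=\bigoplus_{n\geq0}\mP_n$ is the subalgebra
of NSym generated by the $Q_n$. Its graded Hopf dual is the Stembridge
algebra $\mB$, a Hopf algebra of quasisymmetric functions containing the
$q_n$. The pairing is given by
\begin{equation}\label{pair}
[Q_\al,f]=\text{the coefficient of $M_\al$ in $f$},\qquad f\in\mB;
\end{equation}
see \cite[\S 3]{BHT} and \cite[Cor.~5.6]{Sch}. Let $q_i^\perp$ be the
operator on $\mP$ adjoint to multiplication by $q_i$. In Sweedler's
notation,
\begin{equation}\label{perp}
q_i^\perp F=\sum\,[F_{(1)},q_i]\,F_{(2)}.
\end{equation}
Thus $q_i^\perp$ lowers degrees by $i$, and $q_0^\perp$ is the identity.
Before \S\ref{dualsec}, the duality serves only to define these operators,
which are denoted by $K_{\emptyset_i}^\perp$ in \cite{JL}.

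\section{The lift of Schur's Q-functions}

We begin with the construction of Jing and Li.

\begin{defn}[{\cite[Def.~3.1]{JL}}]
The \textit{creation operators} $\bY_{-m}$, $m\in\bZ$, on $\mP$ are defined
by
\[\bY(z)=\sum_{m\in\bZ}\bY_{-m}z^m=Q(z)\,\phi_z,\qquad
\phi_z=\sum_{i\geq0}(-z)^{-i}q_i^\perp.\]
Explicitly,
\begin{equation}\label{Y}
\bY_{-m}F=Q_mF+\sum_{i\geq1}(-1)^iQ_{m+i}\,q_i^\perp F,\qquad F\in\mP.
\end{equation}
For $\al\in\bZ^r$, the NSQF indexed by $\al$ is
$\sq_\al=\bY_{-\al_1}\cdots\bY_{-\al_r}(1)$.
\end{defn}

We collect these elements in the series
\[\sq(z_1,\dots,z_r)=\bY(z_1)\cdots\bY(z_r)(1)
=\sum_{\al\in\bZ^r}\sq_\al\,z_1^{\al_1}\cdots z_r^{\al_r}.\]
Note that $\bY(w)(1)=Q(w)$. Hence $\sq_{(n)}=Q_n$, and a final index $0$
may be deleted from any $\sq_\al$.

\begin{lem}\label{key}
For every $r\geq0$,
\begin{equation}\label{main}
\sq(z_1,\dots,z_r,w)=\prod_{i=1}^r\frac{1-w/z_i}{1+w/z_i}\;
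\sq(z_1,\dots,z_r)\,Q(w).
\end{equation}
\end{lem}

Both sides are power series in $w$. The coefficients of the scalar factor
are Laurent polynomials in the $z_i$ and its constant term is $1$, so we
may multiply and divide by it freely.

\begin{proof}
By (\ref{perp}) we have $\phi_z=(\chi\otimes\mathrm{id})\Delta$, where
$\chi(F)=\sum_i[F,q_i](-z)^{-i}$. By (\ref{pair}),
$\chi(Q_\al)=2^{\ell(\al)}(-z)^{-|\al|}$ for each composition $\al$. So
$\chi$ is an algebra homomorphism, and therefore so is $\phi_z$. Moreover,
\[\phi_z(Q(w))=\chi(Q(w))\,Q(w)=\frac{1-w/z}{1+w/z}\,Q(w).\]
Consequently, for all $F\in\mP$,
\[\bY(z)\big(FQ(w)\big)=\frac{1-w/z}{1+w/z}\,\big(\bY(z)F\big)\,Q(w).\]
Apply this $r$ times to
$\sq(z_1,\dots,z_r,w)=\bY(z_1)\cdots\bY(z_r)\big(1\cdot Q(w)\big)$.
\end{proof}

\begin{theorem}\label{lift}
For every $\al\in\bZ^r$,
\begin{equation}\label{raise}
\sq_\al=[z_1^{\al_1}\cdots z_r^{\al_r}]\,
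\prod_{i<j}\frac{1-z_j/z_i}{1+z_j/z_i}\;Q(z_1)\cdots Q(z_r).
\end{equation}
In particular $\pi(\sq_\al)=\mS_\al$.
\end{theorem}

\begin{proof}
Iterate (\ref{main}) to get (\ref{raise}). Its image under $\pi$ is
(\ref{schur}).
\end{proof}

In terms of the raising operators $R_{ij}$, which add $1$ to the $i$th
index and subtract $1$ from the $j$th, formula (\ref{raise}) reads
$\sq_\al=\prod_{i<j}\frac{1-R_{ij}}{1+R_{ij}}\,Q_\al$.

\subsection{The right-Pieri rule}
For compositions $\al=(\al_1,\dots,\al_r)$ and $\be$, write
$\al\subset_s\be$ if $|\be|=|\al|+s$, $\ell(\be)\in\{r,r+1\}$ and
$\be_i\geq\al_i$ for all $i\leq r$. In this case put
\[d(\al,\be)=\#\{i\leq r:\be_i>\al_i\}.\]

\begin{theorem}\label{pieri}
For every composition $\al$ and every $s\geq1$,
\begin{equation}\label{pie}
\sq_\al Q_s=\sum_{\al\subset_s\be}2^{d(\al,\be)}\sq_\be.
\end{equation}
\end{theorem}

\begin{proof}
Moving the scalar factor in (\ref{main}) to the other side gives
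\[\sq(z_1,\dots,z_r)\,Q(w)=
\prod_{i=1}^r\Big(1+2\sum_{k\geq1}(w/z_i)^k\Big)\,\sq(z_1,\dots,z_r,w).\]
The coefficient of $z_1^{\al_1}\cdots z_r^{\al_r}w^s$ on the right is the
sum of $2^{\ell(\ga)}\sq_{\al+\ga,\,s-|\ga|}$ over all $\ga\in\bN_0^r$ with
$|\ga|\leq s$. After deleting final zeros, this is (\ref{pie}).
\end{proof}

The same identity converts the Euler relations into relations among the
NSQF.

\begin{lem}\label{relation}
For every composition $\eta$ and every $n\geq2$,
\begin{equation}\label{rel}
\sum_{i=1}^{n-1}\sq_{\eta,i,n-i}=0.
\end{equation}
\end{lem}

\begin{proof}
The case $r=1$ of (\ref{main}) can be written as
\[\frac{\sq(z,w)}{1-w/z}=\frac{Q(z)Q(w)}{1+w/z}.\]
By (\ref{euler}), the coefficient of $zw^{n-1}$ gives
$\sum_{i=1}^n\sq_{i,n-i}=Q_n$. Cancel the term $\sq_{n,0}=Q_n$ and apply
$\bY_{-\eta_1}\bY_{-\eta_2}\cdots$.
\end{proof}

\section{The basis indexed by peak compositions}

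\begin{defn}
A \textit{peak composition} is a composition in which no part other than
the last is equal to $1$. Let $\pc_n$ be the set of peak compositions of
$n$, and let $\pc=\bigcup_{n\geq0}\pc_n$.
\end{defn}

For $n\geq2$, the elements of $\pc_n$ are exactly the sequences $(m,\be)$
with $2\leq m\leq n$ and $\be\in\pc_{n-m}$. The next proof shows that
$\mP_n$ obeys the same recursion.

\begin{theorem}\label{basis}
For every $n\geq0$, the $\sq_\al$ with $\al\in\pc_n$ form a basis of
$\mP_n$.
\end{theorem}

\begin{proof}
The cases $n=0,1$ are clear. Let $n\geq2$ and put
\[V_m=\sum_{j=m}^nQ_j\,\mP_{n-j},\qquad\text{so that}\qquad
\mP_n=V_1\supseteq V_2\supseteq\cdots\supseteq V_{n+1}=0.\]
For $k\geq1$, relation (\ref{euler}) in degree $k+1$ expresses $Q_1Q_k$
through monomials whose first factor is some $Q_j$ with $j\geq2$. Hence
$V_1=V_2$. By (\ref{Y}), we have $\bY_{-m}F\equiv Q_mF\pmod{V_{m+1}}$ for
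$F\in\mP_{n-m}$. Hence $V_m=\bY_{-m}\mP_{n-m}+V_{m+1}$, and
\begin{equation}\label{dec}
\mP_n=\sum_{m=2}^n\bY_{-m}\,\mP_{n-m}.
\end{equation}
By induction on $n$, the $\sq_\al$ with $\al\in\pc_n$ span $\mP_n$.

It remains to see that $\dim\mP_n\geq|\pc_n|$. If all parts of $\ga$ are
odd, then (\ref{odd}) shows that $Q_\ga$ is $2^{\ell(\ga)}H_\ga$ plus a
combination of $H_\be$ with $\ell(\be)>\ell(\ga)$. So these $Q_\ga$ are
linearly independent. Now replace each even part $k$ of a peak composition
by the two parts $1,k-1$. The result has odd parts, and it determines the
original: read it from left to right, and whenever a nonfinal $1$ is met,
merge it with the next part and continue after that part. Thus there are at
least $|\pc_n|$ compositions of $n$ with odd parts.
\end{proof}

\begin{exam}
For $n=5$, the summands of (\ref{dec}) with $m=2,3,4,5$ have the bases
$\{\sq_{221},\sq_{23}\}$, $\{\sq_{32}\}$, $\{\sq_{41}\}$ and $\{\sq_5\}$.
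The corresponding compositions with odd parts are $11111$, $113$, $311$,
$131$ and $5$.
\end{exam}

\begin{rem}
The proof uses only the triangular shape of (\ref{Y}). It remains valid if
the $q_i^\perp$, $i\geq1$, are replaced by any linear operators on $\mP$
lowering degrees by $i$. Taking them to be zero, we see that
$\{Q_\al\}_{\al\in\pc_n}$ is a basis of $\mP_n$ as well, which is
\cite[Cor.~4.9]{JL}.
\end{rem}

We now write the Pieri rule in this basis. For $\al\subset_s\be$, put
$\ve(\al,\be)=1$ if $\al$ ends with a part $1$ and
$\ell(\be)=\ell(\al)+1$, and put $\ve(\al,\be)=0$ otherwise.

\begin{theorem}\label{peakpieri}
For every $\al\in\pc$ and every $s\geq1$,
\begin{equation}\label{pie2}
\sq_\al Q_s=\sum_{\be\in\pc,\ \al\subset_s\be}
2^{d(\al,\be)-\ve(\al,\be)}\,\sq_\be,
\end{equation}
and all the coefficients in this sum are positive integers.
\end{theorem}

\begin{proof}
A term of (\ref{pie}) with $\ve(\al,\be)=0$ is already indexed by a peak
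composition, and we keep it. If there are other terms, then $\al=(\mu,1)$
with all parts of $\mu$ at least $2$, and these terms have
$\be=(\eta,i,n-i)$ with $\ell(\eta)=\ell(\mu)$ and $1\leq i\leq n-1$. Those
with a given $\eta$, and hence a given $n$, add up to
\[c\Big(\sq_{\eta,1,n-1}+2\sum_{i=2}^{n-1}\sq_{\eta,i,n-i}\Big)
=c\sum_{i=2}^{n-1}\sq_{\eta,i,n-i}\]
by (\ref{rel}), where $c=2^{d(\mu,\eta)}$. So the one term not indexed by a
peak composition disappears, and each of the other coefficients drops from
$2c$ to $c$.
\end{proof}

\begin{exam}
Formula (\ref{pie}) gives
\[\sq_{21}Q_2=2\sq_{41}+4\sq_{32}+2\sq_{23}+2\sq_{311}
+(\sq_{212}+2\sq_{221}).\]
By (\ref{rel}) we have $\sq_{311}=0$ and $\sq_{212}+\sq_{221}=0$. This
leaves $2\sq_{41}+4\sq_{32}+2\sq_{23}+\sq_{221}$, as (\ref{pie2}) predicts.
\end{exam}

\subsection{Tableau description}
The diagram of $\be$ has $\be_j$ left-justified boxes in the $j$th row from
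the top. Following \cite{JL}, let $\PCT(\be,\al)$ be the set of its
fillings with $\al_i$ entries equal to $i$ such that the rows increase
weakly, the first column increases strictly, and for each $i$ the entries
at most $i$ occupy the diagram of a peak composition. For such a
\textit{peak composition tableau} $T$, let $p(T)$ be the sum over the rows
of one less than the number of distinct entries in the row. Let $m(T)$ be
the number of boxes in the first column whose right and lower neighbours
exist and carry the same entry.

\begin{cor}\label{tab}
For every composition $\al\vDash n$,
\begin{equation}\label{exp}
Q_\al=\sum_{\be\in\pc_n}\ \sum_{T\in\PCT(\be,\al)}2^{p(T)-m(T)}\,\sq_\be.
\end{equation}
Only those $\be$ which are lexicographically at least $\al$ occur.
\end{cor}

\begin{proof}
Iterating (\ref{pie2}) expresses $Q_\al$ as a sum over chains of peak
compositions
\[\emptyset=\be^0\subset_{\al_1}\be^1\subset_{\al_2}\cdots
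\subset_{\al_r}\be^r=\be.\]
Writing $i$ in the boxes added at step $i$ identifies these chains with the
elements $T$ of $\PCT(\be,\al)$. The number $d(\be^{i-1},\be^i)$ counts the
rows which contain $i$ but do not begin with it, so these numbers add up to
$p(T)$. Next, $\ve(\be^{i-1},\be^i)=1$ means that step $i$ opens a new row
under a row of length one. That row must grow at the same step, because
$\be^i\in\pc$. So this happens exactly when a box of the first column has
$i$ both to its right and below it, and the numbers $\ve(\be^{i-1},\be^i)$
add up to $m(T)$. Finally, the entries at most $i$ lie in the first $i$
rows, so every partial sum of $\be$ is at least the corresponding partial
sum of $\al$.
\end{proof}

\subsection{The dual basis}\label{dualsec}
Let $\{\sq^*_\be\}_{\be\in\pc}$ be the basis of $\mB$ dual to
$\{\sq_\be\}_{\be\in\pc}$. Its elements are the \textit{quasisymmetric
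Schur P-functions} of \cite{JL}. Here we need three classical facts
\cite[Ch.~III, \S 8]{Mac}, \cite{J}. For a composition $\be$, the function
$\mS_\be$ changes sign when two parts are exchanged. For strict partitions
$\la$, the $\mS_\la$ and Schur's P-functions
$\mS'_\la=2^{-\ell(\la)}\mS_\la$ are dual bases of the algebra generated by
the $q_n$, under its usual scalar product. The scalar product of $q_\al$
with an element $f$ of that algebra is the coefficient of $M_\al$ in $f$.

\begin{cor}
For $\be\in\pc_n$ and every strict partition $\la$,
\[\sq^*_\be=\sum_{\al\vDash n}\ \sum_{T\in\PCT(\be,\al)}
2^{p(T)-m(T)}M_\al,\qquad
\mS'_\la=\sum_{\ga}\operatorname{sgn}(\ga)\,\sq^*_\ga.\]
The last sum runs over the peak compositions $\ga$ which rearrange $\la$,
and $\operatorname{sgn}(\ga)$ is the sign of the rearrangement.
\end{cor}

\begin{proof}
The first formula follows from (\ref{pair}) and (\ref{exp}). By
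(\ref{pair}) and the third fact above, $[F,\mS'_\la]$ is the scalar product
of $\pi(F)$ and $\mS'_\la$ for all $F\in\mP$. By Theorem \ref{lift}, the
coefficient $[\sq_\ga,\mS'_\la]$ is therefore the scalar product of
$\mS_\ga$ and $\mS'_\la$. This is $\operatorname{sgn}(\ga)$ if $\ga$
rearranges $\la$, and $0$ otherwise.
\end{proof}

\end{document}
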